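\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{set}[theorem]{Setting}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\pp}{\mathbb P}
\DeclareMathOperator{\Pic}{Pic}

\title[Quasi-abelian surfaces: a short proof]{A short proof of the effective characterization of quasi-abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendes Lopes, Pardini and Tirabassi proved that if a smooth complex surface has logarithmic irregularity $2$ and logarithmic plurigenera $\ol P_1=\ol P_3=1$, then its quasi-Albanese morphism is birational, and proper over the complement of a finite set. For irregular surfaces $\ol P_2$ can replace $\ol P_3$. We give a short proof of the full statement that uses no vanishing theorem and no classification of surfaces or of singular fibers. The longest step of the original proof is replaced by a base change to the elliptic triple cover of the line.
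\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $V$ be a smooth connected complex algebraic surface. Choose a smooth projective surface $X\supseteq V$ whose boundary $D:=X\setminus V$ is a divisor with simple normal crossings (snc), possibly zero. The following numbers depend only on $V$:
\begin{itemize}[label=-]
\item the \emph{logarithmic plurigenera} $\ol P_m(V):=h^0(X,m(K_X+D))$, for $m\ge1$;
\item the \emph{logarithmic irregularity} $\ol q(V):=h^0(X,\Omega^1_X(\log D))$;
\item the \emph{irregularity} $q(V):=q(X)$.
\end{itemize}
Integration of logarithmic $1$-forms defines the quasi-Albanese morphism $a_V\colon V\to A(V)$, whose target is a quasi-abelian variety of dimension $\ol q(V)$. Iitaka \cite{Ii79} characterized quasi-abelian surfaces, up to a suitable birational equivalence, as those with $\ol q=2$ and logarithmic Kodaira dimension $0$. The purpose of this paper is to give a simpler proof of the following effective form of his theorem.

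\begin{thm}[Mendes Lopes--Pardini--Tirabassi, \cite{MPT}]\label{Main}
Suppose that $\ol q(V)=2$ and that one of the following holds:
\begin{itemize}
\item[(a)] $q(V)>0$ and $\ol P_1(V)=\ol P_2(V)=1$;
\item[(b)] $q(V)=0$ and $\ol P_1(V)=\ol P_3(V)=1$.
\end{itemize}
Then $a_V$ is birational, and there is a finite set $S\subset A(V)$ such that $a_V^{-1}(A(V)\setminus S)\to A(V)\setminus S$ is proper.
\end{thm}

For $q(V)>0$, the proof in \cite{MPT} rests on generic vanishing for log canonical pairs, on the Ambro--Fujino vanishing theorem and on the Chen--Hacon characterization of abelian varieties \cite{CH01}. Its longest part is the proof that $a_V$ is dominant when $q(V)=0$. This goes through the classification of surfaces, a study of $2$-connected divisors and reducible $(-1)$-curves, and Kodaira's list of singular fibers.

Baudin and Tirabassi \cite{BT} have recently obtained the conclusion of Theorem \ref{Main} in every dimension (with $S$ of codimension at least $2$) when $\ol q(V)=\dim V$ and $\ol P_1(V)=\ol P_2(V)=1$, provided that $a_V$ is generically finite or $q(V)\ge\dim V-1$. They use generic vanishing, the Fourier--Mukai transform, higher direct images of logarithmic canonical sheaves and \cite{CH01}. Their results do not cover dominance in case (b), for which the argument of \cite{MPT} is the only one known to us.

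Our proof of dominance runs as follows. If $a_V$ is not dominant, then $V$ is fibered over a hyperbolic curve. When this curve is irrational, Riemann--Roch shows that $K_X+D$ moves in an algebraic family, and this gives $\ol P_2(V)\ge2$. When it is rational, $V$ carries a nonconstant regular function $t$ that omits the values $0$ and $1$. The \'etale triple cover
$$y^3=t(t-1)$$
of $V$ is then fibered over an \emph{irrational} hyperbolic curve, so its logarithmic canonical divisor moves. Pushing the family forward to $X$ gives $\ol P_3(V)\ge2$. This reduction is the main new idea, and it explains the number $3$ in the statement.

Once $a_V$ is dominant we follow the plan of \cite[\S4]{MPT}, which is to study the logarithmic ramification divisor. The genus counts for $q(V)\le1$ in Lemma \ref{lem: one} and the use of the fundamental group in Lemma \ref{lem: none} are adapted from there. We obtain properness together with birationality, so no separate local computation is needed, and we include the case $q(V)=2$, so \cite{CH01} is not needed either.

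No result of \cite{MPT}, \cite{BT} or \cite{Ii79} is assumed. Besides the construction of $a_V$ and the standard formalism of divisors, we use Riemann--Roch, Serre duality, the Hodge index theorem and purity of the branch locus. At one point we apply Noether's formula to a minimal model.

In \S\ref{sec: prelim} we fix the setting and prove three short lemmas. Dominance is proved in \S\ref{sec: dominant}, and Theorem \ref{Main} in \S\ref{sec: main}.

\medskip
\noindent{\bf Notation.} The ground field is $\mathbb C$. Line bundles are written additively, $\sim$ is linear equivalence, and $L\preceq L'$ means that $L'-L$ is effective. A \emph{fibration} is a surjective morphism with connected fibers from a smooth projective surface to a smooth curve. A curve is \emph{horizontal} if it dominates the base, and \emph{vertical} otherwise. Section numbers in \cite{MPT} refer to the arXiv version.

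\section{Preliminaries}\label{sec: prelim}

\subsection{The quasi-Albanese map}\label{ssec: alb}
We refer to \cite{Ii76} and \cite[\S3]{Fu} for the following facts. The group $G:=A(V)$ is the quotient of $H^0(X,\Omega^1_X(\log D))^\vee$ by the image of $H_1(V,\mathbb Z)$, which is discrete. In particular:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $a_V^*$ identifies the invariant $1$-forms on $G$ with $H^0(X,\Omega^1_X(\log D))$;
\item\label{A2} $a_V$ induces a surjection $\pi_1(V)\to\pi_1(G)$.
\end{enumerate}
As an algebraic group, $G$ is an extension of the Albanese variety $A(X)$ by $\mathbb G_m^r$, where $r=\ol q(V)-q(V)$, and $a_V$ lifts the Albanese map of $X$. The associated $(\pp^1)^r$-bundle $Z\to A(X)$ compactifies $G$ with snc boundary $\Delta$, and the invariant $1$-forms trivialize $\Omega^1_Z(\log\Delta)$. For $\ol q(V)=2$ there are three possibilities:
\begin{itemize}[label=-]
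\item $q(V)=0$, $Z=\pp^1\times\pp^1$, and $\Delta$ is the locus where a coordinate is $0$ or $\infty$;
\item $q(V)=1$, $Z$ is a $\pp^1$-bundle over the elliptic curve $A(X)$, and $\Delta$ consists of two disjoint sections $\Delta_1$, $\Delta_2$;
\item $q(V)=2$, $Z=G$ is an abelian surface, and $\Delta=0$.
\end{itemize}
Recall also that logarithmic forms pull back to logarithmic forms under any morphism of snc pairs that maps the open part into the open part.

\begin{set}\label{setup}
The surface $V$ satisfies the hypotheses of Theorem \ref{Main}. After blowing up points of $D$, we assume that $a_V$ extends to a morphism $g\colon X\to Z$. Since $\ol P_1(V)>0$, the sequence $\ol P_m(V)$ is nondecreasing, so $\ol P_2(V)=1$ in case (b) as well.
\end{set}

\subsection{Curves on surfaces}
Let $W$ be a reduced curve on $X$ and put $p_a(W):=1-\chi(\OO_W)$. The number $h^1(\OO_W)$ does not decrease when $W$ is enlarged, it is at least the sum of the geometric genera of the components of $W$, and it equals $p_a(W)$ if $W$ is connected. If $\Gamma\not\subset W$ is an irreducible curve, then adjunction gives
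\begin{equation}\label{eq: pa}
p_a(W+\Gamma)=p_a(W)+p_a(\Gamma)+W\Gamma-1.
\end{equation}
For $\alpha\in\Pic^0(X)$ set
$$k(W,\alpha):=\dim\ker\big(H^1(X,\alpha)\to H^1(W,\alpha)\big),\qquad k(W):=k(W,\OO_X).$$
The next formula is classical. Its untwisted form is also a basic tool in \cite{MPT}.

\begin{lm}
Let $W$ be a reduced divisor on $X$, possibly zero. Then
\begin{align}
h^0(K_X+W)&=\chi(\OO_X)-1+h^1(\OO_W)+k(W),\label{eq: h0}\\
h^0(K_X+W-\alpha)&=\chi(\OO_X)+h^1(W,\alpha)+k(W,\alpha)\quad\text{for }0\ne\alpha\in\Pic^0(X).\label{eq: twist}
\end{align}
\end{lm}
\begin{proof}
For any $\alpha\in\Pic^0(X)$ there is an exact sequence
$$H^1(X,\alpha)\to H^1(W,\alpha)\to H^2(X,\alpha-W)\to H^2(X,\alpha)\to0.$$
Its third term is dual to $H^0(K_X+W-\alpha)$, and $h^2(\alpha)-h^1(\alpha)=\chi(\OO_X)-h^0(\alpha)$ by Riemann--Roch.
\end{proof}

\subsection{Moving divisors}
\begin{defn}
A divisor $L$ on $X$ \emph{moves} if there is a subgroup $T\subseteq\Pic^0(X)$ such that the systems $|L+\alpha|$, $\alpha\in T$, are all nonempty and their union is an infinite set.
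\end{defn}
Thus $L$ moves if $h^0(L)\ge2$ (take $T=0$), and also if $h^0(L+\alpha)>0$ for all $\alpha$ in an infinite subgroup. We need two ways of turning such a family into a linear system. The first is a standard device in the study of irregular varieties (cf. \cite{EL97}, \cite{CH01}, \cite[\S1.4]{MPT}).

\begin{lm}\label{lem: double}
If $L$ moves, then $h^0(2L)\ge2$.
\end{lm}
\begin{proof}
Adding a member of $|L-\alpha|$ to a divisor $M\in|L+\alpha|$, $\alpha\in T$, shows that $M$ is part of a member of $|2L|$. An effective divisor has finitely many effective subdivisors, so $|2L|$ is infinite.
\end{proof}

\begin{lm}\label{lem: norm}
Let $V'\to V$ be a connected finite \'etale cover of degree $d$, and let $X'$ be a compactification of $V'$ with snc boundary $D'$ such that the cover extends to $\pi\colon X'\to X$. If $q(V)=0$ and $K_{X'}+D'$ moves, then $\ol P_d(V)\ge2$.
\end{lm}
\begin{proof}
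Since the cover is proper, $D'=\pi^{-1}(D)$. At a general point of a component of $D'$ not contracted by $\pi$, the map has the local form $(u,v)\mapsto(u^e,v)$, so it pulls back a generator of $K_X+D$ to the generator $e\,\frac{du}{u}\wedge dv$ of $K_{X'}+D'$. Over $V$ the map is \'etale. Hence $K_{X'}+D'$ and $\pi^*(K_X+D)$ differ by a $\pi$-exceptional divisor, and
$$\pi_*(K_{X'}+D')\sim d(K_X+D).$$

There are infinitely many effective divisors $M$ algebraically equivalent to $K_{X'}+D'$. Push-forward preserves algebraic equivalence and $\Pic^0(X)=0$, so $\pi_*M\in|d(K_X+D)|$ for all of them. Once $\pi_*M$ is given, each component of $M$ is one of the finitely many curves that are $\pi$-exceptional or lie over $\pi_*M$, and the degree of $M$ with respect to an ample divisor is fixed. So $M\mapsto\pi_*M$ has finite fibers, and $|d(K_X+D)|$ is infinite.
\end{proof}

\section{Dominance of the quasi-Albanese morphism}\label{sec: dominant}

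This section contains the first half of the proof of Theorem \ref{Main}.

\begin{prop}\label{prop: dominant}
In Setting \ref{setup}, the morphism $a_V$ is dominant.
\end{prop}

We deduce it from two statements on fibered surfaces, in which nothing is assumed about $\ol q(V)$.

\subsection{Fibrations over an irrational curve}
The following proposition takes the place of the generic vanishing arguments of \cite[\S2]{MPT}.

\begin{prop}\label{prop: irrational}
Let $f\colon X\to B$ be a fibration over a curve of genus $b\ge1$. Let $\Sigma\subset B$ be a finite set, possibly empty, with $f^{-1}(\Sigma)\subseteq D$ and $h^0(K_B+\Sigma)\ge2$. If $\ol P_1(V)>0$, then $K_X+D$ moves.
\end{prop}
\begin{proof}
We may assume that $h^0(K_X+D)=1$. We begin with two observations.

First, $q(X)=b$. Indeed, for every holomorphic $1$-form $\gamma$ on $X$ the map
$$H^0(K_B+\Sigma)\to H^0(K_X+D),\qquad\eta\mapsto\gamma\wedge f^*\eta,$$
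has nonzero kernel, so $\gamma$ restricts to zero on a general fiber of $f$. Hence the Albanese map of $X$ factors through $B$. In particular $H^1(\OO_X)=f^*H^1(\OO_B)$.

Second, at most one connected component of $D$ is horizontal. If $\Sigma\neq\emptyset$, this holds because $D$ contains the support of a fiber. If $\Sigma=\emptyset$, then $b\ge2$. Two horizontal components would give $h^1(\OO_D)\ge2b$, and then $h^0(K_X+D)\ge2b-q(X)\ge2$ by \eqref{eq: h0}.

Now let $\alpha=f^*\beta$ with $0\ne\beta\in\Pic^0(B)$; note that $f^*$ is injective, as $f_*\OO_X=\OO_B$. Subtracting \eqref{eq: h0} from \eqref{eq: twist} and using $\chi(D,\alpha)=\chi(\OO_D)$, we get
$$h^0(K_X+D-\alpha)=2-\big[h^0(\OO_D)-h^0(D,\alpha)\big]-\big[k(D)-k(D,\alpha)\big].$$
We claim that the two brackets add up to at most $1$. Note that $\alpha$ is trivial on every vertical connected component of $D$.
\begin{itemize}[label=-]
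\item If $D$ contains an irreducible horizontal curve $\Gamma$, then the first bracket is at most $1$. The map $H^1(\OO_B)\to H^1(\OO_\Gamma)$ is injective, so $k(D)=0$ and the second bracket is at most $0$.
\item If $D$ is vertical or zero, then the first bracket is $0$. The subspace $H^1(B,\beta)\subseteq H^1(X,\alpha)$ has dimension $b-1$ and restricts to zero on $D$. Since $k(D)\le q(X)=b$, the second bracket is at most $1$.
\end{itemize}
Thus $|K_X+D-\alpha|\ne\emptyset$ for every $\alpha$ in the infinite group $f^*\Pic^0(B)$.
\end{proof}

\subsection{Fibrations over a rational curve}

\begin{prop}\label{prop: rational}
Suppose that $q(V)=0$ and $\ol P_1(V)>0$. If there is a nonconstant morphism $t\colon V\to\pp^1\setminus\{0,1,\infty\}$, then $\ol P_3(V)\ge2$.
\end{prop}
\begin{proof}
Let $E\to\pp^1$ be the cyclic triple cover $y^3=t(t-1)$. It is totally ramified over $0,1,\infty$ and \'etale elsewhere, so $E$ has genus $1$. The cyclic \'etale triple cover $V':=V\times_{\pp^1}E$ of $V$ is connected. Otherwise it would be trivial and $V$ would dominate $E$, contrary to $q(V)=0$.

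Choose a compactification $X'$ of $V'$ with snc boundary $D'$ on which the maps to $X$ and to $E$ are defined. Let $X'\to B'\to E$ be the Stein factorization, and let $\Sigma'\subset B'$ be the preimage of $\{0,1,\infty\}$. The curve $B'$ has positive genus and $\Sigma'$ has at least three points, so $h^0(K_{B'}+\Sigma')\ge3$. The preimage of $\Sigma'$ in $X'$ lies in $D'$, and $\ol P_1(V')\ge\ol P_1(V)>0$ by pull-back. So $K_{X'}+D'$ moves by Proposition \ref{prop: irrational}, and Lemma \ref{lem: norm} gives $\ol P_3(V)\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: dominant}]
By \ref{A1}, $g$ is not constant. Suppose that its image is a curve. Let $X\xrightarrow{f}B\to Z$ be the Stein factorization of $g$, and let $\Sigma\subset B$ be the preimage of $\Delta$. Then $f^{-1}(\Sigma)\subseteq D$. The invariant $1$-forms of $G$ pull back to sections of $K_B+\Sigma$, so $h^0(K_B+\Sigma)\ge2$ by \ref{A1}.

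If $B$ is irrational, Proposition \ref{prop: irrational} and Lemma \ref{lem: double} give $\ol P_2(V)\ge2$, a contradiction. If $B=\pp^1$, then $q(V)=0$, because the Albanese map of $X$ factors through $B$. So we are in case (b). Moreover $\Sigma$ has at least three points, and Proposition \ref{prop: rational} contradicts $\ol P_3(V)=1$.
\end{proof}

\begin{ex}
Let $E^0\subset E$ be the preimage of $\pp^1\setminus\{0,1,\infty\}$, and let $h$ generate the Galois group of $E\to\pp^1$. The quotient $V$ of $E^0\times E$ by $(x,x')\mapsto(hx,h^2x')$ is the surface given in \cite[\S3.2]{MPT} to show that $\ol P_3$ cannot be replaced by $\ol P_2$ in case (b). For this surface, the cover $V'$ used above is the product $E^0\times E$ itself.
\end{ex}

\section{Proof of Theorem A}\label{sec: main}

We work in Setting \ref{setup}. By Proposition \ref{prop: dominant}, $g$ is surjective and generically finite. From now on the only plurigenera we use are $\ol P_1(V)=\ol P_2(V)=1$.

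Let $H\preceq D$ be the reduced preimage of $\Delta$ and put $U:=X\setminus H$. Then $V\subseteq U$ and $U\to G$ is proper; let $U\to Y\to G$ be its Stein factorization. A nonzero invariant $2$-form on $G$ pulls back to a nonzero section $\omega$ of $K_X+H$. Let $R$ be the divisor of this section. On $U$ it is the ramification divisor of $g$.

Call an irreducible curve \emph{bad} if it is a component of $R+D-H$, is not contained in $H$, and is not contracted by $g$. Let $C$ be the sum of the bad curves. Both assertions of Theorem \ref{Main} will follow from $C=0$.

\subsection{Preliminary steps}
We have $C\preceq R+D-H\sim K_X+D$, so $h^0(K_X+H+C)\le\ol P_2(V)$. Therefore
\begin{equation}\label{eq: one}
h^0(K_X+H)=h^0(K_X+H+C)=1.
\end{equation}
Moreover, Lemma \ref{lem: double} and $\ol P_2(V)=1$ give:
\begin{equation}\label{eq: rigid}
\text{if a bad curve $\Gamma$ lies in $D$, then $K_X+H+\Gamma$ does not move.}
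\end{equation}

\begin{lm}\label{lem: one}
Suppose that $C\ne0$. Then $C$ is irreducible and is not contained in $D$. Moreover $g(C)\cap G$ is a fiber of a homomorphism $p\colon G\to B$, with connected kernel, onto an elliptic curve.
\end{lm}
\begin{proof}
\emph{The case $q(V)=0$ does not occur.} Here $H$ is connected, being the support of the nef and big divisor $g^*\Delta$. On a bad curve $\Gamma$ one of the two coordinates of $\pp^1\times\pp^1$ is nonconstant, so it takes the values $0$ and $\infty$. Thus $H\Gamma\ge2$, and $h^1(\OO_{H+\Gamma})>h^1(\OO_H)$ by \eqref{eq: pa}. Since $H^1(\OO_X)=0$, formula \eqref{eq: h0} gives $h^0(K_X+H+\Gamma)>h^0(K_X+H)$, contrary to \eqref{eq: one}.

\smallskip
\emph{The case $q(V)=1$.} By \eqref{eq: h0} and \eqref{eq: one} we have $h^1(\OO_{H+C})\le2$. No connected component of $H$ is contracted by $g$. Otherwise the part $N$ of $g^*\Delta$ supported on it would be exceptional with $N^2=N\cdot g^*\Delta=0$, against the index theorem. So every connected component of $H$ contains a curve that dominates $\Delta_1$ or $\Delta_2$, and hence has positive geometric genus. It follows that $H$ has exactly two connected components, namely $g^{-1}(\Delta_1)$ and $g^{-1}(\Delta_2)$, that $h^1(\OO_H)=2$, and that all bad curves are rational.

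Each bad curve is therefore mapped onto a fiber of $Z\to A(X)$, and it meets both connected components of $H$. If there are $n\ge1$ bad curves, then $H+C$ is connected and \eqref{eq: pa} gives
$$2\ge p_a(H+C)\ge p_a(H)+n=1+n.$$
So $C$ is irreducible, and $h^1(H+C,\alpha)\ge-\chi(\OO_{H+C})=1$ for all $\alpha\in\Pic^0(X)$. Since $\chi(\OO_X)=p_g(X)\ge0$, the divisor $K_X+H+C$ moves by \eqref{eq: twist} and \eqref{eq: one}. Thus $C\not\subset D$ by \eqref{eq: rigid}. We take for $p$ the projection $G\to A(X)$.

\smallskip
\emph{The case $q(V)=2$.} Here $H=0$, so $p_g(X)=1$ and $\chi(\OO_X)=0$. Every bad curve $\Gamma$ has positive geometric genus, because $G$ contains no rational curve.

Suppose that $\Gamma\subset D$, so that $\Gamma$ is smooth. Let $T:=\Pic^0(X)$ if $\Gamma$ has genus at least $2$, and $T:=\ker(\Pic^0(X)\to\Pic^0(\Gamma))$ if it has genus $1$. In both cases $T$ is infinite and $h^1(\Gamma,\alpha)>0$ for all $\alpha\in T$. Then $K_X+\Gamma$ moves by \eqref{eq: twist}, contrary to \eqref{eq: rigid}. So no bad curve lies in $D$, and $g$ ramifies along all of them.

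Let $X_0$ be the minimal model of $X$. Its canonical class $K_0$ is nef, and $g$ factors through a morphism $g_0\colon X_0\to G$. Since $g_0^*$ is injective on $H^2(G,\mathbb Q)$, we have $b_2(X_0)\ge6$. Noether's formula reads
$$0=12\chi(\OO_{X_0})=K_0^2+b_2(X_0)-6,$$
so $K_0^2=0$. The image $\Gamma_0\subset X_0$ of a bad curve is a component of the ramification divisor of $g_0$, which belongs to $|K_0|$. Hence $K_0$ is not numerically trivial and $K_0\Gamma_0=0$. By the index theorem $\Gamma_0^2\le0$, with equality only if $\Gamma_0$ is numerically proportional to $K_0$. As $\Gamma_0$ is not rational, adjunction forces it to be smooth of genus $1$ with $\Gamma_0^2=0$. So all the curves $\Gamma_0$ are elliptic and numerically proportional to one another.

The image in $G$ of one of them is a translate of an elliptic subgroup $F$. Let $p\colon G\to B:=G/F$ be the quotient map. A fiber of $p\circ g_0$ has intersection number zero with one $\Gamma_0$, hence with all of them. So $p\circ g$ maps $C$ to a finite set, and the pull-back of $H^1(\OO_B)$ shows that $k(C)\ge1$. Now \eqref{eq: h0} and \eqref{eq: one} give $h^1(\OO_C)\le1$, so $C$ is irreducible.
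\end{proof}

\begin{lm}\label{lem: none}
There are no bad curves.
\end{lm}
\begin{proof}
Suppose otherwise. Take $p$ as in Lemma \ref{lem: one}, put $F:=\ker p$, and write $g(C)\cap G=p^{-1}(x)$. Since $C\not\subset D$, the finite map $Y\to G$ is branched along $p^{-1}(x)$. It is branched along no other curve, so by purity it is \'etale over $G^0:=G\setminus p^{-1}(x)$.

The morphism $X\to B$ that extends $p\circ a_V$ has connected fibers. To see this, let $X\to B'\to B$ be its Stein factorization. If $B'$ had genus at least $2$, then $H^0(X,\Omega_X^1(\log D))$ would be spanned by forms pulled back from $B'$, and $\omega$ would be zero. So $B'\to B$ is \'etale. The maps $\pi_1(V)\to\pi_1(G)\to\pi_1(B)$ are surjective, by \ref{A2} and because $F$ is connected. Hence $B'=B$. A general fiber of $X\to B$ is therefore irreducible, and so the preimage in $Y$ of a general fiber of $p$ is connected.

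Lift a basis of the lattice $\pi_1(B)\subset\operatorname{Lie}B$ to $\pi_1(G)\subset\operatorname{Lie}G$ and extend $\mathbb R$-linearly. This yields a continuous section of $p$ (cf. \cite[\S2.1]{BT}). So $G$ is homeomorphic to $F\times B$ over $B$, and
$$\pi_1(G^0)=\pi_1(F)\times\pi_1(B\setminus\{x\}).$$
Consider the monodromy of $Y$ over $G^0$. By the previous paragraph, the abelian group $\pi_1(F)$ acts transitively. A transitive abelian permutation group is its own centralizer, so the whole monodromy group is abelian. A small loop around $x$ is a commutator in $\pi_1(B\setminus\{x\})$, hence it acts trivially. Thus $Y\to G$ is not branched along $p^{-1}(x)$, a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{lem: none}, the finite map $Y\to G$ is unramified in codimension $1$. As $Y$ is normal and $G$ is smooth, it is \'etale by purity. The morphism $a_V$ factors through this connected cover, which therefore has degree $1$ by \ref{A2}. So $a_V$ is birational.

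Lemma \ref{lem: none} also says that $g$ contracts every component of $D-H$. Hence $S:=g(D)\cap G$ is finite, and $a_V^{-1}(G\setminus S)=g^{-1}(G\setminus S)$ is proper over $G\setminus S$.
\end{proof}

\end{document}
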